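\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\setlist[enumerate]{label=(\alph*),leftmargin=2.3em,itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ann}{\operatorname{Ann}}

\title{Left V-domains need not be right V-domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1970, Cozzens constructed a domain, other than a division ring, over which every simple module is injective. Such rings are called \emph{V-domains}. It is a long-standing question whether this condition is left--right symmetric, and likewise for Faith's stronger \emph{PCI} condition, that all proper cyclic modules be injective. Symmetry is known for hereditary noetherian domains. We answer both questions in the negative. For every $n\ge 2$ we construct a simple, left and right noetherian domain of global dimension $n$ which is a left V-domain but not a right V-domain. We also construct a left PCI domain over which no simple right module is injective. The noetherian examples involve annihilators of vectors after extension of scalars, which also appear in Paran's work on the Amitsur--Small problem.
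\end{abstract}

\section{Introduction}

A ring is a \emph{left V-ring} if all its simple left modules are injective. By a theorem of Kaplansky, the commutative V-rings are the von Neumann regular ones, so a commutative V-domain is a field. In 1970, Cozzens \cite{Cozzens} showed that the noncommutative situation is different: the ring of differential operators over a universal differential field is a V-domain on both sides. Over this ring every cyclic module not isomorphic to the ring itself is injective. Faith \cite{Faith} called rings with the latter property \emph{PCI rings}. Two questions arise:
\begin{quote}
Is every left V-domain a right V-domain? Is every left PCI ring a right PCI ring?
\end{quote}

The study of these symmetries goes back to Boyle and Goodearl \cite{BoyleGoodearl}; see also \cite{CozzensFaith}, and see \cite{JLL,JST} for later accounts. For rings with zero divisors, the left and right V-conditions are known to differ \cite{MichlerVillamayor}. For domains the known results are positive. Boyle and Goodearl proved that the PCI condition is symmetric for domains which are noetherian on both sides. Damiano \cite{Damiano} proved that a left PCI ring is left noetherian. Jain, Lam and Leroy \cite{JLL} characterized the left V-domains among Ore extensions of division rings, and proved symmetry for principal ideal domains. Further V-domains were constructed by Cozzens and Johnson \cite{CozzensJohnson}, using several derivations, and by Resco \cite{Resco}, using existentially closed division rings. To our knowledge, both questions have remained open.

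We show that both answers are negative, and that the first is negative even for noetherian rings.

\begin{theorem}\label{thm:main}
Let $n\ge 2$. There is a countable division ring $D$ of characteristic zero, with commuting derivations $\delta_1,\ldots,\delta_n$, such that the ring of differential operators
\[
R=D[t_1,\ldots,t_n;\delta_1,\ldots,\delta_n]
\]
has the following properties:
\begin{enumerate}[label=(\roman*)]
\item $R$ is a simple, left and right noetherian domain of global dimension $n$;
\item up to isomorphism, $D$ is the only simple left $R$-module, and it is injective;
\item $R$ has a simple right module which is infinite-dimensional over $D$ and is not injective.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:PCI}
Over every countable field there is an algebra which is a principal left ideal domain and a left PCI ring, but has no injective simple right module.
\end{theorem}

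The bound $n\ge2$ in Theorem~\ref{thm:main} is optimal, and the ring of Theorem~\ref{thm:PCI} cannot be chosen right noetherian; see Remark~\ref{rem:sharp}.

Our argument has a parallel in Paran's work \cite{Paran} on the question of Amitsur and Small \cite{AmitsurSmall} about contractions of maximal left ideals. In \cite[Lemma~3.2]{Paran}, scalars are extended in a simple module and a vector $w=u_2\otimes1-u_1\otimes\alpha$ is formed. Its annihilator is maximal. Since $1$ and $\alpha$ are independent over the old scalars, the contraction of this annihilator is the joint annihilator of $u_1$ and $u_2$. Independent scalars enter our argument in two opposite ways. On the left, we supply enough independent new scalars to make \emph{every} proper left ideal the contraction of the annihilator of a vector. Repeating the step yields a left V-ring (Proposition~\ref{prop:positive}). On the right, we compare components along the independent scalars $1,s,s^2,\ldots$, for a transcendental element $s$, and find a maximal right ideal which is never the contraction of a right ideal of finite codimension. This ideal stays maximal throughout the construction (Proposition~\ref{prop:obstruction}) and gives the non-injective simple module.

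The new scalars have to be noncommuting, since over a commutative differential field the formal adjoint identifies the two sides. We take them from Cohn's free fields \cite{CohnSkew,CohnFIR}, and control them with the universal derivation, as in Bergman and Dicks \cite{BergmanDicks}. The coassociativity of this derivation is familiar from Voiculescu's work \cite{Voiculescu}. The simple right module with which we begin is of the non-holonomic kind discovered by Stafford \cite{Stafford}, and is defined by a first-order operator, as in Coutinho \cite{Coutinho}.

We do not treat Theorem~\ref{thm:main} in positive characteristic. Our examples also do not decide Boyle's conjecture that a ring whose quasi-injective modules are injective must be hereditary.

Section~\ref{sec:prelim} collects the background and defines the scalar extensions. Section~\ref{sec:obstruction} proves the obstruction on the right, and Section~\ref{sec:positive} proves the positive result on the left. Section~\ref{sec:asymmetry} combines the two, and ends with the example that proves Theorem~\ref{thm:PCI}.

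\section{Preliminaries}\label{sec:prelim}

Rings are associative with identity. Unadorned tensor products are taken over $\Q$.

\subsection{V-rings and PCI rings}

\begin{definition}
A ring $R$ is a \emph{left V-ring} if every simple left $R$-module is injective. It is a \emph{left PCI ring} if every cyclic left $R$-module not isomorphic to $R$ is injective. It is a \emph{left QI ring} if every quasi-injective left $R$-module is injective. The right-hand notions are defined in the same way.
\end{definition}

A left module $S$ over a domain $R$ is \emph{divisible} if $aS=S$ for all nonzero $a\in R$. The following facts, and their right-hand versions, are in \cite[Section~3]{Lam}; for (a) see also \cite{MichlerVillamayor}.

\begin{theorem}\label{thm:standard}
Let $R$ be a ring.
\begin{enumerate}
\item (Villamayor) $R$ is a left V-ring if and only if every proper left ideal is an intersection of maximal left ideals.
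\item If $R$ is a domain, then injective left $R$-modules are divisible. If $R$ is a principal left ideal domain, then divisible left $R$-modules are injective.
\end{enumerate}
\end{theorem}

A left V-domain is a simple ring. Indeed, a proper two-sided ideal annihilates some simple left module, and that module is divisible, so the ideal is zero.

\subsection{Differential operators}

Fix $n\ge2$. A \emph{differential division ring} is a division ring $K$ of characteristic zero with commuting derivations $\delta_1,\ldots,\delta_n$. We write
\[
R_K=K[t_1,\ldots,t_n;\delta_1,\ldots,\delta_n],
\qquad t_ia=at_i+\delta_i(a),\quad t_it_j=t_jt_i .
\]
As an iterated Ore extension, $R_K$ is a left and right noetherian domain of global dimension at most $n$ \cite[Theorems~1.2.9 and 7.5.3]{McConnellRobson}.

For $v$ in a left $R_K$-module, put $\delta_iv=t_iv$. For $\eta$ in a right $R_K$-module, put $\delta_i\eta=-\eta t_i$. In this way left, respectively right, $R_K$-modules are the same as left, respectively right, $K$-spaces with commuting additive operators $\delta_i$ satisfying
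\[
\delta_i(av)=\delta_i(a)v+a\,\delta_iv,
\qquad\text{respectively}\qquad
\delta_i(\eta a)=(\delta_i\eta)a+\eta\,\delta_i(a).
\]
In particular, $K$ is a simple left $R_K$-module.

On tensor products the $\delta_i$ always act by the Leibniz rule. Thus, if $S$ is a right and $V$ a left $R_K$-module, then $S\otimes_KV$ is a $\Q$-space with $n$ commuting linear operators. If $M$ is any $\Q$-space with $n$ commuting linear operators, then $M\otimes K$ is a right $R_K$-module.

\subsection{Free fields}

An $m\times m$ matrix over a ring is \emph{full} if it is not the product of an $m\times(m-1)$ matrix and an $(m-1)\times m$ matrix. The next theorem expresses the fact that a free ring over a division ring is a fir, and so has a universal field of fractions; see \cite[Sections~4.5 and 5.4]{CohnSkew} and \cite[Section~7.5]{CohnFIR}.

\begin{theorem}[Cohn]\label{thm:Cohn}
Let $K$ be a division ring, $k$ a central subfield, and $Y$ a set. Let $T=K*_kk\langle Y\rangle$ be the coproduct of $k$-algebras. Then $T$ is a subring of a division ring $U$, generated as a division ring by $T$, with the following properties. Every full matrix over $T$ is invertible over $U$. Every ring homomorphism defined on $T$ which makes all full matrices invertible extends uniquely to $U$.
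\end{theorem}

We call $U$ the \emph{free field on $Y$ over $K$}, with central subfield $k$.

\begin{lemma}\label{lem:extend}
In the setting of Theorem~\ref{thm:Cohn}, let $B$ be a $U$-bimodule on which the two actions of $k$ agree. Let $\theta:K\to B$ be a $k$-linear derivation, and let $b_y\in B$ for $y\in Y$. Then $\theta$ extends to a unique derivation $U\to B$ which sends each $y$ to $b_y$.
\end{lemma}

\begin{proof}
Give $U\oplus B$ the ring structure in which $B$ is an ideal of square zero. The rules $a\mapsto(a,\theta(a))$ and $y\mapsto(y,b_y)$ define a homomorphism $T\to U\oplus B$. A full matrix becomes invertible modulo $B$, hence invertible, so the homomorphism extends to $U$. The first component of the extension is the identity, and the second is the required derivation. Uniqueness holds because the kernel of a derivation is a division subring.
\end{proof}

\subsection{The free extension attached to a left module}

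Let $K$ be a differential division ring and $V$ a left $R_K$-module. Choose a left $K$-basis $Y$ of $V$, and let $U$ be the free field on $Y$ over $K$, with central subfield $\Q$. The elements of $Y$ are left linearly independent over $K$ in $K*_\Q\Q\langle Y\rangle$, so we may identify
\[
V=\bigoplus_{y\in Y}Ky\subseteq U .
\]
By Lemma~\ref{lem:extend}, each $\delta_i$ extends from $K$ to a derivation of $U$ whose value at $y\in Y$ is the element $\delta_iy$ of $V$. The derivation $[\delta_i,\delta_j]$ vanishes on $K$ and on $Y$, so it is zero.

\begin{definition}
We denote this differential division ring $U$ by $K(V)$, and call it a \emph{free extension} of $K$.
\end{definition}

By construction, $V$ is a left $R_K$-submodule of $K(V)$. If $K$ and $V$ are countable, so is $K(V)$.

\section{The contraction obstruction}\label{sec:obstruction}

In this section $U=K(V)$ is a free extension, built from a basis $Y$ of $V$. Put
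\[
P=U\otimes_KV=U\otimes\Q Y,
\qquad
\Omega=P\otimes U=U\otimes_KV\otimes U .
\]
Then $\Omega$ is a free $U$-bimodule on the elements $1\otimes y\otimes1$, and the $\delta_i$ act on it by the Leibniz rule. Note that $V$ is joined to the left copy of $U$ over $K$, but to the right copy only over $\Q$. This is the source of the asymmetry.

Lemma~\ref{lem:extend} gives a derivation $\dd:U\to\Omega$ with $\dd K=0$ and $\dd y=1\otimes y\otimes1$ for $y\in Y$. It satisfies $\dd v=1\otimes v\otimes 1$ for all $v\in V$. Define a $\Q$-linear map
\[
\Delta:P=U\otimes\Q Y\longrightarrow\Omega\otimes\Q Y=P\otimes P,
\qquad u\otimes y\longmapsto \dd u\otimes y .
\]

\begin{lemma}\label{lem:d}
The derivation $\dd$ has the following properties:
\begin{enumerate}
\item $\ker\dd=K$;
\item $\delta_i\dd=\dd\delta_i$ for all $i$;
\item $(\Delta\otimes1)\dd=(1\otimes\dd)\dd$ as maps $U\to P\otimes P\otimes U$.
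\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $\iota:U\to U\otimes_KU$, $u\mapsto u\otimes1-1\otimes u$, is a derivation which vanishes on $K$. If $u\notin K$, then $1$ and $u$ are right linearly independent over $K$, so $\iota(u)\ne0$. Let $\varphi:\Omega\to U\otimes_KU$ be the bimodule map with $\varphi(\dd y)=\iota(y)$ for $y\in Y$. The derivations $\varphi\dd$ and $\iota$ agree on $K$ and $Y$, so they are equal. Hence $\ker\dd\subseteq\ker\iota=K$.

(b) The map $\delta_i\dd-\dd\delta_i$ is a derivation $U\to\Omega$. It vanishes on $K$. It vanishes on $Y$ because $\delta_iy\in V$. Hence it is zero.

(c) Define a product $\Omega\times\Omega\to P\otimes P\otimes U$ by $(p\otimes u)\cdot(p'\otimes u')=p\otimes up'\otimes u'$. Let $\Theta$ be either of the two maps in (c). Expanding $\dd(ab)=(\dd a)b+a\,\dd b$ gives, in both cases,
\[
\Theta(ab)=\Theta(a)b+a\Theta(b)+\dd a\cdot\dd b .
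\]
So the difference of the two maps is a derivation. Both maps vanish on $K$ and on $Y$, so the difference is zero.
\end{proof}

The next lemma is an analogue of the usual bound on the solution space of a linear differential equation.

\begin{lemma}\label{lem:finite}
Let $P_0\subseteq P$ be a $\Q$-subspace of finite dimension $h$. Then
\[
W=\{u\in U:\dd u\in P_0\otimes U\}
\]
is a right $K$-space of dimension at most $h+1$.
\end{lemma}

\begin{proof}
Since $\dd(ua)=(\dd u)a$ for $a\in K$, the set $W$ is a right $K$-space. Let $p_1,\ldots,p_h$ be a basis of $P_0$. For $u\in W$ write $\dd u=\sum_jp_j\otimes u_j$. The map $u\mapsto(u_1,\ldots,u_h)$ is right $K$-linear, and its kernel is $K$ by Lemma~\ref{lem:d}(a). It remains to show that its image has dimension at most $h$.

By Lemma~\ref{lem:d}(c),
\[
\sum_j\Delta(p_j)\otimes u_j=\sum_jp_j\otimes\dd u_j .
\]
Choose linear forms $\phi_i:P\to\Q$ with $\phi_i(p_i)=1$ and $\phi_i(p_j)=0$ for $j\ne i$. Applying $\phi_i$ to the first tensor factor gives
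\begin{equation}\label{eq:ode}
\dd u_i=\sum_j\omega_{ij}\otimes u_j\qquad(1\le i\le h),
\end{equation}
where $\omega_{ij}=(\phi_i\otimes1)\Delta(p_j)\in P$ does not depend on $u$.

Regard the solutions of \eqref{eq:ode} as columns in the right $U$-space $U^h$. Choose solutions $\mathbf u^{(1)},\ldots,\mathbf u^{(q)}$ forming a $U$-basis of the span of all solutions, so $q\le h$. Any solution has the form $\sum_l\mathbf u^{(l)}c_l$ with $c_l\in U$. Substituting this into \eqref{eq:ode} leaves
\[
\sum_l\mathbf u^{(l)}\,\dd c_l=0\quad\text{in }\Omega^h .
\]
The matrix with columns $\mathbf u^{(l)}$ has a left inverse over $U$, so $\dd c_l=0$ and $c_l\in K$ for all $l$. Thus the solutions are spanned over $K$ by $q\le h$ columns.
\end{proof}

We now carry out the comparison of components. The powers of $s$ play the part of the pair $1,\alpha$ in \cite[Lemma~3.2]{Paran}.

\begin{lemma}\label{lem:components}
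Let $M$ be a $\Q$-space with commuting linear operators $\delta_1,\ldots,\delta_n$. Let $s,e\in U$, with $s$ transcendental over $\Q$. Suppose that $z\in M\otimes U$ satisfies
\begin{equation}\label{eq:z}
\delta_1z=(\delta_2z)s+ze,
\qquad \delta_jz=0\quad(3\le j\le n).
\end{equation}
Then $z\in M_0\otimes U$ for some finite-dimensional subspace $M_0\subseteq M$ which is stable under all the $\delta_i$.
\end{lemma}

\begin{proof}
Regard $U$ as a right vector space over $\Q(s)$. After clearing denominators, we may write
\[
z=\sum_\nu\sum_{i=0}^{\ell}\mu_{\nu,i}\otimes b_\nu s^i,
\]
where the finitely many $b_\nu\in U$ are right linearly independent over $\Q(s)$. The elements $b_\nu s^i$, for $i\geq0$, are then linearly independent over $\Q$. Put $\mu_{\nu,i}=0$ for $i<0$ and for $i>\ell$. Let $Z_0$ be the span of the $\mu_{\nu,i}$. Let $Z_q$ be the sum of the images of $Z_0$ under all monomials of degree at most $q$ in $\delta_1,\ldots,\delta_n$.

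Read \eqref{eq:z} in $(M/Z_0)\otimes U$. The term $ze$ disappears, as do all terms in which a derivation is applied to the second factor. Comparing the coefficients of $b_\nu s^i$ gives
\begin{equation}\label{eq:shift}
\delta_1\mu_{\nu,i}-\delta_2\mu_{\nu,i-1}\in Z_0,
\qquad \delta_j\mu_{\nu,i}\in Z_0\quad(j\ge3)
\end{equation}
for all $\nu$ and all integers $i$.

We claim that $Z_{\ell+1}=Z_\ell$. By \eqref{eq:shift}, a monomial of degree $\ell+1$ which involves some $\delta_j$ with $j\ge3$ maps $Z_0$ into $Z_\ell$. If $a+b=\ell+1$, then repeated use of \eqref{eq:shift} gives
\[
\delta_1^a\delta_2^b\mu_{\nu,i}
\equiv\delta_2^{\ell+1}\mu_{\nu,i-a}
\equiv\delta_1^{\ell+1}\mu_{\nu,i+b}
\pmod{Z_\ell}.
\]
The indices $i-a$ and $i+b$ differ by $\ell+1$, so one of $\mu_{\nu,i-a}$ and $\mu_{\nu,i+b}$ is zero. This proves the claim, and we may take $M_0=Z_\ell$.
\end{proof}

We next define the right module. Let
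\[
K_0=\Q(s,r),\qquad
\delta_1=\frac{\partial}{\partial s},\quad
\delta_2=\frac{\partial}{\partial r},\quad
\delta_j=0\quad(j\ge3).
\]
For a differential division ring $E\supseteq K_0$, let $N_E$ be the right $E$-space with basis $\xi_0,\xi_1,\ldots$, and put
\begin{equation}\label{eq:N}
\begin{gathered}
\delta_1\xi_i=\xi_{i+1}s+\xi_i\,\frac rs+\xi_{i-1}\,\frac is,\\
\delta_2\xi_i=\xi_{i+1},\qquad
\delta_j\xi_i=0\quad(j\ge3),
\end{gathered}
\end{equation}
where $\xi_{-1}=0$. Extend these operators by the Leibniz rule. They commute on the basis, since
\[
\delta_2\delta_1\xi_i=\xi_{i+2}s+\xi_{i+1}\frac rs+\xi_i\frac{i+1}s=\delta_1\delta_2\xi_i
\]
and $\delta_jK_0=0$ for $j\geq3$. Hence $N_E$ is a right $R_E$-module, generated by $\xi_0$.

The \emph{degree} of a nonzero element of $N_E$ is the largest $i$ such that $\xi_i$ occurs in it. The element is \emph{monic} if the coefficient of that $\xi_i$ is $1$. The operator $\delta_2$ raises the degree by exactly one and preserves monic elements.

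\begin{lemma}\label{lem:submodules}
Let $N'$ be a nonzero submodule of $N_E$, and let $g\in N'$ be a monic element of least degree $m$. Then $g$ generates $N'$, the classes of $\xi_0,\ldots,\xi_{m-1}$ form an $E$-basis of $N_E/N'$, and there is $e\in E$ such that
\begin{equation}\label{eq:g}
\delta_1g=(\delta_2g)s+ge,
\qquad \delta_jg=0\quad(j\ge3).
\end{equation}
Moreover, $N_{K_0}$ is simple.
\end{lemma}

\begin{proof}
The elements $\xi_0,\ldots,\xi_{m-1},g,\delta_2g,\delta_2^2g,\ldots$ are monic of degrees $0,1,2,\ldots$, so they form a basis of $N_E$. As $N'$ has no nonzero element of degree less than $m$, the first two assertions follow. By \eqref{eq:N}, the element $\delta_1g-(\delta_2g)s$ of $N'$ involves only $\xi_0,\ldots,\xi_m$, so it lies in $gE$. For $j\ge3$, the element $\delta_jg$ of $N'$ involves only $\xi_0,\ldots,\xi_{m-1}$, so it is zero. This proves \eqref{eq:g}.

Now let $E=K_0$, and suppose that $m\ge1$. Write $g=\xi_m+\xi_{m-1}g_1+\cdots$. Since $K_0$ is commutative, \eqref{eq:N} gives
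\[
\delta_1g-(\delta_2g)s
=\xi_m\frac rs+\xi_{m-1}\Bigl(\frac ms+\frac rs\,g_1+\delta_1g_1-s\,\delta_2g_1\Bigr)+\cdots .
\]
Comparison with $ge$ yields $e=r/s$ and
\[
(\delta_1-s\delta_2)g_1=-\frac ms .
\]
Put $\rho=r+s^2/2$. Then $K_0=\Q(\rho)(s)$, and $\delta_1-s\delta_2$ is differentiation with respect to $s$ over $\Q(\rho)$. But $-m/s$ is not the derivative of a rational function. Hence $m=0$ and $N'=N_{K_0}$.
\end{proof}

\begin{proposition}[Contraction obstruction]\label{prop:obstruction}
Let $K\supseteq K_0$ be a differential division ring, and let $U=K(V)$ be a free extension. If $N_K$ is a simple right $R_K$-module, then $N_U$ is a simple right $R_U$-module.
\end{proposition}

\begin{proof}
Identify $N_U$ with $N_K\otimes_KU$. Suppose that $N'$ is a nonzero proper submodule of $N_U$, and take $g$, $m$ and $e$ as in Lemma~\ref{lem:submodules}. Then $m\geq1$. Let
\[
\pi:N_U\longrightarrow S=N_U/N'
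\]
be the quotient map. For $\eta\in N_K$ write
\[
\pi(\eta)=\sum_{i=0}^{m-1}\pi(\xi_i)\,c_i(\eta),\qquad c_i(\eta)\in U .
\]
Since $N_K$ is simple and $\pi(\xi_0)\ne0$, the right $K$-linear map
\[
c=(c_0,\ldots,c_{m-1}):N_K\longrightarrow U^m
\]
is injective. We shall show that its image is finite-dimensional over $K$, which is a contradiction.

Put $M=S\otimes_KV=S\otimes_UP$, so that $S\otimes_U\Omega=M\otimes U$. Since $\dd$ is left $K$-linear, there is a well-defined additive map
\[
\nabla:N_K\otimes_KU\longrightarrow M\otimes U,
\qquad \eta\otimes u\longmapsto\pi(\eta)\otimes\dd u .
\]
It commutes with the $\delta_i$ by Lemma~\ref{lem:d}(b). It also satisfies
\[
\nabla(\zeta u)=\nabla(\zeta)u+\pi(\zeta)\otimes\dd u
\qquad(\zeta\in N_U,\ u\in U).
\]
The last term vanishes for $\zeta\in N'$. Hence the restriction of $\nabla$ to $N'$ is a homomorphism of right $R_U$-modules.

By \eqref{eq:g}, the element $z=\nabla(g)$ satisfies \eqref{eq:z}. Lemma~\ref{lem:components} gives a finite-dimensional stable subspace $M_0\subseteq M$ with $z\in M_0\otimes U$. Now $M_0\otimes U$ is a right $R_U$-submodule and $g$ generates $N'$, so
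\[
\nabla(N')\subseteq M_0\otimes U .
\]
As $M=\bigoplus_{i<m}\pi(\xi_i)\otimes P$, there is a finite-dimensional $\Q$-subspace $P_0\subseteq P$ with $M_0\subseteq\bigoplus_{i<m}\pi(\xi_i)\otimes P_0$.

Let $\eta\in N_K$. The element $\sum_i\xi_ic_i(\eta)-\eta$ lies in $N'$, and $\nabla(\eta)=0$. Therefore
\[
\sum_{i<m}\pi(\xi_i)\otimes\dd c_i(\eta)\in M_0\otimes U ,
\]
and so $\dd c_i(\eta)\in P_0\otimes U$ for every $i$. The space $P_0$ does not depend on $\eta$. By Lemma~\ref{lem:finite}, the image of $c$ has dimension at most $m(\dim_\Q P_0+1)$ over $K$.
\end{proof}

\begin{remark}\label{rem:contraction}
Suppose that $N_K$ is simple, and let $J=\Ann_{R_K}(\xi_0)$. Since $R_U=R_K\otimes_KU$, we have $R_U/JR_U\cong N_U$. The proposition says that $JR_U$ is maximal. As $JR_U$ has infinite codimension over $U$, the ideal $J$ is not the contraction of any right ideal of finite codimension in $R_U$. The next section shows that left ideals behave in the opposite way.
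\end{remark}

\section{Left ideals as contractions}\label{sec:positive}

For a differential division ring $K$, put
\[
K^+=K(V),\qquad V=\bigoplus_I R_K/I ,
\]
where $I$ runs over the proper left ideals of $R_K$. If $K$ is countable, then the noetherian ring $R_K$ has only countably many left ideals, so $K^+$ is countable.

\begin{lemma}\label{lem:contraction}
For every proper left ideal $I$ of $R_K$ there is a nonzero $w\in K^+$ such that
\[
\Ann_{R_{K^+}}(w)\cap R_K=I .
\]
In particular, $I$ is the contraction of a maximal left ideal of codimension one.
\end{lemma}

\begin{proof}
Let $w\in V\subseteq K^+$ be the class of $1$ in the summand $R_K/I$. For $f\in R_K$ we have $fw=\sum_{y}a_yy$, where the $a_y\in K$ are the coordinates of $f+I$ in the chosen basis $Y$ of $V$. The new scalars $y$ are left linearly independent over $K$ in $K^+$. So $fw=0$ if and only if all the $a_y$ vanish, that is, if and only if $f\in I$. Finally, $R_{K^+}/\Ann_{R_{K^+}}(w)$ is isomorphic to the simple module $K^+$.
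\end{proof}

\begin{proposition}\label{prop:positive}
Let $K_0$ be as in Section~\ref{sec:obstruction}, put $K_{q+1}=K_q^+$, and let $D=\bigcup_{q\geq0}K_q$. Then $R_D$ is a left V-ring, and every simple left $R_D$-module is isomorphic to $D$.
\end{proposition}

\begin{proof}
Let $I$ be a left ideal of $R_D$, and let $f\in R_D\setminus I$. Since $I$ is finitely generated, there is $q$ such that $R_{K_q}$ contains $f$ and a generating set of $I$. Apply Lemma~\ref{lem:contraction} to the proper left ideal $I\cap R_{K_q}$. It gives $w\in K_{q+1}\subseteq D$ which is annihilated by the generators of $I$ but not by $f$. Thus $\Ann_{R_D}(w)$ contains $I$ and does not contain $f$. It is a maximal left ideal, with quotient isomorphic to $D$.

It follows that every proper left ideal is an intersection of maximal left ideals, so $R_D$ is a left V-ring by Theorem~\ref{thm:standard}(a). If $I$ is maximal, then $I=\Ann_{R_D}(w)$, and $R_D/I\cong D$.
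\end{proof}

\section{Asymmetry}\label{sec:asymmetry}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be the countable differential division ring of Proposition~\ref{prop:positive}, and put $R=R_D$. That proposition gives (ii).

The ring $R$ is a left and right noetherian domain of global dimension at most $n$. It is simple because it is a left V-domain. It is free as a right module over $\Q[t_1,\ldots,t_n]$, so the Koszul complex of $t_1,\ldots,t_n$ gives a free resolution of $D\cong R/\sum_iRt_i$. Hence
\[
\operatorname{Ext}^n_R(D,R)\cong R\Big/\sum_it_iR\ne0 ,
\]
and the global dimension is $n$. This proves (i).

By Lemma~\ref{lem:submodules}, Proposition~\ref{prop:obstruction} and induction, every $N_{K_q}$ is a simple right $R_{K_q}$-module. A nonzero element of $N_D$ lies in some $N_{K_q}$, so the submodule it generates contains $\xi_0$. Thus $N_D$ is simple, and it is infinite-dimensional over $D$. Since $\delta_2$ raises degrees,
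\[
\xi_0\notin\delta_2N_D=N_Dt_2 .
\]
So $N_D$ is not divisible, and by Theorem~\ref{thm:standard}(b) it is not injective. This proves (iii).
\end{proof}

Cimpri\v c and Sch\"otz \cite{CimpricSchotz} call a ring \emph{strongly} (respectively \emph{weakly}) \emph{left Jacobson} if every semiprime (respectively prime) left ideal is an intersection of maximal left ideals. Here a left ideal $I$ is prime if $aRb\subseteq I$ implies $a\in I$ or $b\in I$, and semiprime if $aRa\subseteq I$ implies $a\in I$.

\begin{corollary}
There is a left and right noetherian domain which is strongly left Jacobson but not weakly right Jacobson.
\end{corollary}

\begin{proof}
As observed in \cite{CimpricSchotz}, every one-sided ideal of a simple ring is prime: if $a\ne0$ and $aRb\subseteq I$, then $b\in RaRb\subseteq I$. Now apply Theorems~\ref{thm:main} and \ref{thm:standard}(a).
\end{proof}

\begin{remark}\label{rem:sharp}
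By \cite{BoyleGoodearl}, a left and right noetherian left PCI domain is right PCI. So the ring of Theorem~\ref{thm:PCI} cannot be right noetherian. Next, let $R$ be a left and right noetherian left V-domain of global dimension one. Its proper cyclic left modules have finite length \cite[Section~5.4]{McConnellRobson}, so they are semisimple and injective. Hence $R$ is left PCI, therefore right PCI, and therefore a right V-domain. Thus Theorem~\ref{thm:main} covers every positive finite global dimension in which a noetherian counterexample can exist.
\end{remark}

We finish with the example that proves Theorem~\ref{thm:PCI}. Solutions of linear equations are again supplied by free generators. Since only one derivation is involved, there are no commutation conditions to respect, and all the equations can be solved in one step. That twisted Ore extensions are the place to look for such an example is suggested by \cite{JLL}.

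\begin{example}[A left PCI domain which is not right PCI]\label{ex:PCI}
Let $k$ be a countable field, let $Y=\{y_0,y_1,\ldots\}$, and let $K$ be the free field on $Y$ over $k$. Then $K$ is countable.

The endomorphism $y_i\mapsto y_{i+1}$ of $k\langle Y\rangle$ has a left inverse, so it maps full matrices to full matrices. By Theorem~\ref{thm:Cohn} it extends to an endomorphism $\sigma$ of $K$. In the same way, there is an automorphism of $K$ which sends $y_0$ to $y_0+1$ and fixes $k$ and the other $y_i$. This automorphism fixes $\sigma(K)$ pointwise, so
\[
y_0\notin\sigma(K).
\]

There are countably many tuples $\tau=(a_0,\ldots,a_{m-1},c)\in K^{m+1}$ with $m\ge1$. To each of them assign $m$ generators $y_{\tau,0},\ldots,y_{\tau,m-1}\in Y$, using no generator twice. Apply Lemma~\ref{lem:extend} to the bimodule $K$ with its left action twisted by $\sigma$. We obtain a $k$-linear map $\delta:K\to K$ with $\delta(ab)=\sigma(a)\delta(b)+\delta(a)b$, which vanishes on the unassigned generators and satisfies
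\[
\delta(y_{\tau,i})=y_{\tau,i+1}\quad(i<m-1),
\qquad
\delta(y_{\tau,m-1})=c-\sum_{i<m}a_iy_{\tau,i}.
\]
Let
\[
R=K[t;\sigma,\delta],\qquad ta=\sigma(a)t+\delta(a).
\]
By the division algorithm, $R$ is a principal left ideal domain. The ring $K\cong R/Rt$ is a simple left $R$-module, on which $t$ acts as $\delta$. By construction,
\begin{equation}\label{eq:solve}
\Bigl(t^m+\sum_{i<m}a_it^i\Bigr)\,y_{\tau,0}=c .
\end{equation}
Hence $K$ is divisible, and so it is injective by Theorem~\ref{thm:standard}(b).

A simple left $R$-module has the form $R/Rf$ with $f$ monic of positive degree. Taking $c=0$ in \eqref{eq:solve} gives a nonzero homomorphism $R/Rf\to K$, which must be an isomorphism. For any nonzero $f$, the module $R/Rf$ is finite-dimensional over $K$. So it has finite length and injective composition factors, and is therefore semisimple and injective. Thus $R$ is a left PCI ring.

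We turn to the right side. Put $b=y_0t$. The leading coefficient of a nonzero element of $tR$ lies in $\sigma(K)$, and that of a nonzero element of $bR$ lies in $y_0\sigma(K)$. Since $y_0\notin\sigma(K)$, we get $tR\cap bR=0$. It follows that the sum
\[
J=\sum_{i\ge0}b^itR
\]
is direct: in a relation $\sum_{i\geq i_0}b^itg_i=0$, cancelling $b^{i_0}$ gives $tg_{i_0}\in tR\cap bR=0$. So $J$ is a free right ideal of infinite rank. If $S$ is an injective right module, then the restriction map
\[
S\cong\operatorname{Hom}_R(R,S)\longrightarrow\operatorname{Hom}_R(J,S)\cong S^{\mathbb N}
\]
is surjective. This is impossible when $S$ is nonzero and countable. As $R$ is countable, no simple right $R$-module is injective. In particular, $R$ is neither a right V-ring nor a right PCI ring. This proves Theorem~\ref{thm:PCI}.

The same ring shows that the QI condition is not symmetric. It is not right QI, because simple modules are quasi-injective. Let $Q$ be a quasi-injective left $R$-module. If every element of $Q$ has a nonzero annihilator, then $Q$ is a direct sum of copies of $K$, and it is injective because $R$ is left noetherian. Otherwise $Q$ contains a copy of $R$. Every homomorphism from a left ideal to $Q$ then extends to $Q$, hence to $R$, and $Q$ is injective by Baer's criterion. Thus $R$ is left QI.
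\end{example}

\begin{thebibliography}{99}

\bibitem{AmitsurSmall}
S.~A. Amitsur and L.~W. Small, \emph{Polynomials over division rings}, Israel J. Math. \textbf{31} (1978), 353--358.

\bibitem{BergmanDicks}
G.~M. Bergman and W.~Dicks, \emph{Universal derivations and universal ring constructions}, Pacific J. Math. \textbf{79} (1978), 293--337.

\bibitem{BoyleGoodearl}
A.~K. Boyle and K.~R. Goodearl, \emph{Rings over which certain modules are injective}, Pacific J. Math. \textbf{58} (1975), 43--53.

\bibitem{CimpricSchotz}
J.~Cimpri\v c and M.~Sch\"otz, \emph{Left Jacobson rings}, arXiv:2503.16005.

\bibitem{CohnSkew}
P.~M. Cohn, \emph{Skew Fields: Theory of General Division Rings}, Cambridge University Press, 1995.

\bibitem{CohnFIR}
P.~M. Cohn, \emph{Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.

\bibitem{Coutinho}
S.~C. Coutinho, \emph{$d$-simple rings and simple $\mathcal D$-modules}, Math. Proc. Cambridge Philos. Soc. \textbf{125} (1999), 405--415.

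\bibitem{Cozzens}
J.~H. Cozzens, \emph{Homological properties of the ring of differential polynomials}, Bull. Amer. Math. Soc. \textbf{76} (1970), 75--79.

\bibitem{CozzensFaith}
J.~Cozzens and C.~Faith, \emph{Simple Noetherian Rings}, Cambridge University Press, 1975.

\bibitem{CozzensJohnson}
J.~Cozzens and J.~Johnson, \emph{Some applications of differential algebra to ring theory}, Proc. Amer. Math. Soc. \textbf{31} (1972), 354--356.

\bibitem{Damiano}
R.~F. Damiano, \emph{A right PCI ring is right Noetherian}, Proc. Amer. Math. Soc. \textbf{77} (1979), 11--14.

\bibitem{Faith}
C.~Faith, \emph{When are proper cyclics injective?}, Pacific J. Math. \textbf{45} (1973), 97--112.

\bibitem{JLL}
S.~K. Jain, T.~Y. Lam and A.~Leroy, \emph{Ore extensions and V-domains}, in: Rings, Modules and Representations, Contemp. Math. \textbf{480}, Amer. Math. Soc., 2009.

\bibitem{JST}
S.~K. Jain, A.~K. Srivastava and A.~A. Tuganbaev, \emph{Cyclic Modules and the Structure of Rings}, Oxford University Press, 2012.

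\bibitem{Lam}
T.~Y. Lam, \emph{Lectures on Modules and Rings}, Graduate Texts in Mathematics 189, Springer, 1999.

\bibitem{McConnellRobson}
J.~C. McConnell and J.~C. Robson, \emph{Noncommutative Noetherian Rings}, revised edition, Amer. Math. Soc., 2001.

\bibitem{MichlerVillamayor}
G.~O. Michler and O.~E. Villamayor, \emph{On rings whose simple modules are injective}, J. Algebra \textbf{25} (1973), 185--201.

\bibitem{Paran}
E.~Paran, \emph{Characterization of the centrally finite Amitsur--Small division rings}, arXiv:2610.04317.

\bibitem{Resco}
R.~Resco, \emph{Division rings and V-domains}, Proc. Amer. Math. Soc. \textbf{99} (1987), 427--431.

\bibitem{Stafford}
J.~T. Stafford, \emph{Non-holonomic modules over Weyl algebras and enveloping algebras}, Invent. Math. \textbf{79} (1985), 619--638.

\bibitem{Voiculescu}
D.~Voiculescu, \emph{The coalgebra of the free difference quotient and free probability}, Internat. Math. Res. Notices (2000), no.~2, 79--106.

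\end{thebibliography}

\end{document}
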